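\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\lc}{\ell_{crit}}
\newcommand{\Ar}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf Sharp bounds on the holographic entanglement transition:\\
mass gap, magnetic field and orientation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study analytically the critical strip length $\lc$ of the connected/disconnected entanglement transition in Einstein-Maxwell-dilaton gravity with a magnetic field. For an arbitrary dilaton potential and gauge coupling, we prove that a strip parallel to the field undergoes the transition if and only if the tensor glueball spectrum has a gap $m$, and that $\pi/2\le m\lc^{\parallel}\le 2.405$. Without the field the upper bound improves to $2.170$. The extreme values belong to linear dilaton and hard wall geometries. We also show that $\lc$ can only decrease as the strip is rotated away from the field. In a magnetised AdS/QCD model, $\lc$ was earlier found numerically to increase/decrease with a parallel/perpendicular field. We prove this for every admissible field strength and for an infinite class of warp factors. In that model we further obtain the exact field dependence in the parallel direction, and we find a window of oblique orientations in which the dependence is not monotonic. In the deconfined phase, the range of the mutual information is shown to be largest along the field at every temperature.
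\end{abstract}

\tableofcontents

\section{Introduction}

Holography \cite{Maldacena} turns questions about strongly coupled gauge theories into questions about classical geometry. Entanglement is a good example, since the entropy of a boundary region is the area of a bulk minimal surface \cite{RT}. For a strip in a confining background, two such surfaces compete \cite{NT,KKM}. A connected surface dominates below a critical length $\lc$ and a disconnected one above it, so that $\partial S/\partial\ell$ drops from $\mathcal O(N^2)$ to $\mathcal O(N^0)$. The same length organises the phase diagrams of mixed-state measures \cite{BenAmi,JM}.

What fixes $\lc$ has been understood only qualitatively. In known examples it is of the order of an inverse glueball mass \cite{KKM,Headrick}. Sufficient conditions for the transition were given in \cite{Kol}, and for scaling infrared geometries its appearance is correlated with a gap \cite{LM,PP}. Jokela and Subils \cite{JS} found it in gapped theories that do not confine, and argued that it reflects a mass scale rather than confinement. Isoperimetric bounds on spin-two masses are known for compactifications \cite{DeLuca}. However, we are not aware of any general inequality between $\lc$ and the spectrum.

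A magnetic field $B$ makes $\lc$ depend on direction. This was examined in a soft wall model in \cite{DM}. Jain, Jena and Mahapatra \cite{JJM} then used the Einstein-Maxwell-dilaton solution of \cite{Bohra}, and found that $\lc$ grows with $B$ for a parallel strip and shrinks for a perpendicular one. Their evidence is numerical, and concerns one warp factor and two orientations. A recent extension to finite density \cite{Sun} is numerical as well. Strips of arbitrary orientation have been studied in other anisotropic models \cite{LNW,APS,Chen}. In particular, Ref.~\cite{LNW} noted that an ordering of the metric components, found there numerically, makes the entropy monotonic in the angle.

In this work, we express $\lc$ as the supremum of an explicit integral and derive the following results from it. Here $\theta$ is the angle between the field and the finite direction of the strip.
\begin{itemize}
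\item[(i)] In every horizonless background of the class defined in Sec.~\ref{sec2}, $\lc^\parallel$ is finite if and only if the tensor glueball gap $m$ is nonzero. In that case
\begin{equation}\label{main}
\frac{\pi}{2}\le m\,\lc^{\parallel}\le
\begin{cases}
C_1=j_{0,1}\simeq2.405\,, & \text{any } B\,,\\[1mm]
C_3=2j_{1,1}\left[\sqrt{\pi}\,\Gamma(\tfrac23)/\Gamma(\tfrac16)\right]^{3/2}\simeq2.170\,, & B=0\,,
\end{cases}
\end{equation}
where $j_{n,1}$ is the first positive zero of the Bessel function $J_n$.
\item[(ii)] In all these backgrounds, $\lc$ is a nonincreasing function of $\theta\in[0,\pi/2]$.
\item[(iii)] In the solution of \cite{Bohra}, $\lc^\parallel$ strictly increases and $\lc^\perp$ strictly decreases with $B$. This holds for all $B^2<3a$, and for every warp factor $A(z)=-az^2+\dots$ that is concave in $z^2$.
\item[(iv)] For $A(z)=-az^2$, which is the case treated in \cite{JJM}, $\lc^\parallel\propto(3a-B^2)^{-1/2}$ exactly. For $2/3\le\sin^2\theta\le\sqrt{2/3}$, the critical length first falls below its zero-field value and later rises above it.
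\item[(v)] In the deconfined phase with $B\neq0$, the distance at which the mutual information of two wide strips vanishes strictly decreases with $\theta$.
\end{itemize}
All of these statements refer to the classical minimal area prescription, that is, to order $N^2$.

The backgrounds are described in Sec.~\ref{sec2}, and the variational formula is derived in Sec.~\ref{sec3}. Results (i)--(iv) are proved in Sec.~\ref{sec4} and result (v) in Sec.~\ref{sec5}. Section~\ref{sec6} discusses their consequences and limitations.

\section{Magnetised Einstein-Maxwell-dilaton backgrounds}\label{sec2}

We take the five-dimensional Lagrangian $R-\frac14f(\phi)F^2-\frac12(\partial\phi)^2-V(\phi)$, with $f>0$ and $V$ otherwise arbitrary. We consider solutions of the form
\begin{equation}\label{metric}
ds^2=e^{2\alpha(z)}\Big[-g\,dt^2+\frac{dz^2}{g}+dy_1^2+e^{2\gamma(z)}(dy_2^2+dy_3^2)\Big]\,,\qquad
F=B\,dy_2\wedge dy_3\,,\qquad \phi=\phi(z)\,,
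\end{equation}
with $g(0)=1$ and $\gamma(0)=0$ at the boundary. For $B=0$ we take $\gamma=0$. Define
\begin{equation}
H=e^{3\alpha+2\gamma}\,,\qquad \lambda=-H'/H\,.
\end{equation}
Our assumptions are the following.
\begin{itemize}
\item The metric is smooth for $0<z<z_{IR}\le\infty$, with $\lambda>0$, and $H\to\infty$ as $z\to0$.
\item In a \emph{horizonless} background, $g=1$, $H\to0$ as $z\to z_{IR}$, and $\int^{z_{IR}}H\,dz$ converges. This covers the thermal-AdS confining geometries, as well as gapless ones such as pure AdS. In a \emph{black hole} background, $z_{IR}=z_h$ is a regular horizon with nonzero temperature.
\item The infrared end does not source anisotropy, that is, $gH\gamma'\to0$ there. This is automatic at a horizon.
\end{itemize}

Only two of the Einstein equations will be needed. The first is
\begin{equation}
(gH\gamma')'=-\tfrac12 fB^2e^{\alpha-2\gamma}\,.
\end{equation}
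Integrating it from the infrared end gives, for $B\ne0$,
\begin{equation}\label{gammapos}
\gamma'>0\,,\qquad\gamma>0\,.
\end{equation}
The second, for $g=1$, expresses the radial null energy condition,
\begin{equation}\label{NEC}
3\alpha''-3\alpha'^2+2\gamma''+2\gamma'^2=-\tfrac12\phi'^2\le0\,.
\end{equation}
It implies $\lambda'\ge2\gamma'^2-3\alpha'^2$, and hence $\lambda'+\lambda^2\ge6(\alpha'+\gamma')^2\ge0$. When $\gamma=0$ it gives $\lambda'+\lambda^2/3\ge0$. Therefore
\begin{equation}\label{NEC2}
(1/\lambda)'\le1\quad(\text{any }B)\,,\qquad\qquad(1/\lambda)'\le\tfrac13\quad(B=0)\,.
\end{equation}

The solutions of \cite{Bohra} have
\begin{equation}\label{model}
\alpha=A(z)-\ln z\,,\qquad\gamma=\tfrac12B^2z^2\,,\qquad H=z^{-3}e^{3A+B^2z^2}\,,
\end{equation}
with $f$ and $V$ reconstructed from the warp factor $A$. When we vary $B$, we keep $A$ fixed and assume
\begin{equation}\label{class}
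-3A(z)=U(z^2)\,,\qquad U\ \text{convex}\,,\qquad U(0)=0\,,\qquad U'(0)=3a>B^2\,.
\end{equation}
Examples are $A=-az^2-\sum_n a_nz^n$, with finitely many $a_n\ge0$ and $n>2$. The model of \cite{JJM} is $A=-az^2$. Its dilaton is real for $B^2\le\sqrt6\,a$, so its whole admissible range is covered by (\ref{class}).

\section{Entanglement measures}\label{sec3}

\subsection{Holographic entanglement entropy}

Consider the strip $|x|\le\ell/2$, where $x=y_1\cos\theta+y_2\sin\theta$. The parallel and perpendicular cases are $\theta=0$ and $\theta=\pi/2$. The entropy per unit transverse area is $\Ar/4G_{(5)}$, where $\Ar$ is the minimum of \cite{LNW,APS}
\begin{equation}\label{area}
\int H\sqrt{dx^2+dZ^2}\,,\qquad dZ=w\,dz\,,\qquad w=\sqrt{\frac{\cos^2\theta+e^{-2\gamma}\sin^2\theta}{g}}\,,
\end{equation}
and $Z=0$ at the boundary. The orientation enters only through $w$.

Nothing is lost by using surfaces that share the translation symmetry of the strip. Indeed, the area is a convex, translation invariant functional of the indicator function of the enclosed region. Averaging that function over a transverse torus cannot raise the functional. By the coarea formula, some level set of the average is then an invariant surface of no larger area.

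Let $\Ar_0=2\int H\,dZ$ be the area of two vertical sheets, and let $H_{IR}$ be the infrared value of $H$. With $(y)_+=\max(y,0)$, define the UV finite function
\begin{equation}\label{F}
\mathcal F(p)=2\int\Big[H-\sqrt{(H^2-p^2)_+}\Big]dZ\,.
\end{equation}
Integrals without limits run over the whole radial range. We claim that
\begin{equation}\label{Legendre}
\Ar(\ell)-\Ar_0=\min_{p\ge H_{IR}}\big[p\ell-\mathcal F(p)\big]\,.
\end{equation}
To see this, take any admissible curve and let $p$ be the infimum of $H$ on it. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
H\sqrt{dx^2+dZ^2}\ge p\,|dx|+\sqrt{H^2-p^2}\,|dZ|\,.
\end{equation}
The curve crosses every depth with $H>p$ at least twice, so its area is at least $\Ar_0+p\ell-\mathcal F(p)$.

Conversely, $\mathcal F(p)/p\to0$ as $p\to\infty$ by dominated convergence, so the minimum in (\ref{Legendre}) is attained. At an interior minimum,
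\begin{equation}
\ell=\mathcal F'(p)=2\int_{H>p}\frac{p\,dZ}{\sqrt{H^2-p^2}}\,.
\end{equation}
This is the width of the usual connected surface with turning point $H(z_*)=p$, and that surface saturates (\ref{CS}). Without a horizon, the endpoint $p=0$ is realised by the disconnected surface. With a horizon, $\mathcal F'\to\infty$ as $p\to H_{IR}$, so the minimum is always interior. This proves (\ref{Legendre}), however many branches of extremal surfaces there are.

In a horizonless background, it follows that $\Ar(\ell)<\Ar_0$ precisely when $\ell<\lc$, where
\begin{equation}\label{lcrit}
\lc=\sup_{p>0}\Phi(p)\,,\qquad
\Phi(p)=\frac{\mathcal F(p)}{p}=2\int k(H/p)\,dZ\,,\qquad
k(u)=u-\sqrt{(u^2-1)_+}\,.
\end{equation}
The kernel $k$ is positive. If $\Phi$ is unbounded, there is no transition to the disconnected surface.

\subsection{Mixed-state measures}

In a horizonless background, take two strips wider than $\lc$ at a distance $x$. If $x\ge\lc$, any curve joining two of the four edges costs at least as much as two vertical sheets, and the mutual information $I$ vanishes. If $x<\lc$, joining the inner edges lowers the area, and $I>0$. By strong subadditivity, shrinking the regions cannot increase $I$. Thus $\lc(\theta)$ is the exact range of the mutual information: bounded regions of any shape have $I=0$ when a slab of that width and orientation separates them.

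The entanglement wedge of the two strips likewise disconnects at $x=\lc$. Moreover, in the proposal of \cite{CMS}, the negativity of one strip in the confining phase is $3/2$ times its entropy \cite{JM,JJM}. Our results for $\lc$ therefore locate the transitions of these measures too.

\section{Confining phase}\label{sec4}

\subsection{Critical length and mass gap}\label{gap}

In this subsection a prime denotes $d/dZ$, and $\Lambda=-H'/H=\lambda/w$. For any orientation, define
\begin{equation}\label{Rayleigh}
m^2=\inf_{\psi(0)=0}\frac{\int H\psi'^2\,dZ}{\int H\psi^2\,dZ}\,,
\end{equation}
with no infrared condition other than finiteness of the integrals. This is the bottom of the spectrum of
\begin{equation}\label{SL}
(H\psi')'+m^2H\psi=0\,.
\end{equation}
For $\theta=0$, or for $B=0$, we have $Z=z$. Equation (\ref{SL}) is then the massless scalar equation obeyed by the graviton mode $h^2{}_3(t,y_1,z)$, which decouples because it has helicity two about the field. In these cases $m$ is the tensor glueball gap that appears in (\ref{main}). For other orientations we regard $m$ simply as a scale defined by the geometry.

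We will prove three inequalities:
\begin{align}
m&\ge\frac{\pi}{2\lc}\,,\label{lower}\\
\lc&\le\frac{\pi}{m}\,,\label{upper}\\
\lc&\le\frac{C_\nu}{m}\qquad\text{if}\quad(1/\Lambda)'\le1/\nu\,,\qquad\nu=1,3\,.\label{upperNEC}
\end{align}
The first two use no field equation. Together they show that $\lc<\infty$ if and only if $m>0$. As for the hypothesis of the third,
\[
\Big(\frac1\Lambda\Big)'=\partial_z\frac1\lambda+\frac{\partial_zw}{w\lambda}\le\partial_z\frac1\lambda
\]
by (\ref{gammapos}). According to (\ref{NEC2}), it therefore holds with $\nu=1$ for all $B$ and $\theta$, and with $\nu=3$ for $B=0$. This gives (\ref{main}).

\subsubsection{Lower bound}

We use Muckenhoupt's form of the Hardy inequality \cite{Muck}. It states that for $\psi(0)=0$,
\begin{equation}\label{Hardy}
\int H\psi^2\,dZ\le4\,\sup_Z\big[P(Z)Q(Z)\big]\int H\psi'^2\,dZ\,,\qquad
P=\int_0^Z\frac{dZ}{H}\,,\qquad Q=\int_Z^{Z_{IR}}H\,dZ\,.
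\end{equation}
The link with (\ref{lcrit}) is an Abel transform, of the kind used in bulk reconstruction \cite{Bilson}:
\begin{equation}\label{Abel}
\int_0^{\pi/2}k(u\sin\vartheta)\sin\vartheta\,d\vartheta=\frac\pi4\min(u,1/u)\,.
\end{equation}
For $u\le1$ the left side is $u\int\sin^2\vartheta\,d\vartheta=\pi u/4$. For $u>1$ we set $t=\cos\vartheta$ and subtract from this
\[
\int_0^1\sqrt{(u^2-1-u^2t^2)_+}\;dt=\frac{\pi(u^2-1)}{4u}\,,
\]
which leaves $\pi/(4u)$.

Now fix $Z$, put $p=H(Z)$, and average the inequality $\lc\ge\Phi(p/\sin\vartheta)$ with the probability measure $\sin\vartheta\,d\vartheta$. Since $H$ is decreasing, (\ref{Abel}) gives
\begin{equation}
\lc\ge\frac\pi2\Big[p\,P(Z)+\frac{Q(Z)}p\Big]\ge\pi\sqrt{P(Z)Q(Z)}\,.
\end{equation}
Inserting this in (\ref{Hardy}) yields $m^{-2}\le4\lc^2/\pi^2$, which is (\ref{lower}).

\subsubsection{Upper bound}

Suppose $m>0$, and let $\psi$ solve (\ref{SL}) with $\psi\to0$ and $H\psi'\to1$ at the boundary. This solution exists because $\Pi=H\psi'$ obeys the Volterra equation
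\[
\Pi(Z)=1-m^2\int_0^ZdZ_1\int_0^{Z_1}dZ_2\,\frac{H(Z_1)}{H(Z_2)}\,\Pi(Z_2)\,,
\]
in which the ratio is at most one.

We have $\psi'>0$ everywhere. Otherwise, let $Z_0$ be the first zero of $\psi'$. Integration by parts gives $\int_0^{Z_0}H\psi'^2=m^2\int_0^{Z_0}H\psi^2$. Continuing $\psi$ as a constant beyond $Z_0$ would then give a quotient in (\ref{Rayleigh}) smaller than $m^2$.

We can therefore define a Pr\"ufer angle $\eta\in(0,\pi/2)$ by $\tan\eta=m\psi/\psi'$. It satisfies
\begin{equation}\label{Prufer}
\eta'=m-\Lambda\sigma\,,\qquad\sigma=\sin\eta\cos\eta\,.
\end{equation}
Fix $p$, and set $\tau=\ln(p/H)$ and $K(\tau)=k(e^{-\tau})$. The variable $\tau$ covers the real line, and $K$ vanishes exponentially at both ends. Since $d\tau=\Lambda\,dZ$, Eq.~(\ref{Prufer}) reads $m\,dZ=d\eta+\sigma\,d\tau$. An integration by parts now gives
\begin{equation}\label{W}
m\Phi(p)=\int_{-\infty}^\infty W\big(\tau,\eta(\tau)\big)\,d\tau\,,\qquad
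W=K\sin2\eta-2\eta\,\frac{dK}{d\tau}\,.
\end{equation}
For $\tau<0$ we have $dK/d\tau=K/\sqrt{1-e^{2\tau}}\ge K$, while for $\tau>0$ we have $dK/d\tau=-K=-e^{-\tau}$. Hence
\begin{equation}\label{Wmono}
\partial_\eta W\le0\quad(\tau<0)\,,\qquad\qquad\partial_\eta W\ge0\quad(\tau>0)\,.
\end{equation}
Replacing $\eta$ by $0$ for $\tau<0$ and by $\pi/2$ for $\tau>0$, we get $m\Phi\le\pi\int_0^\infty e^{-\tau}d\tau=\pi$. This proves (\ref{upper}).

\subsubsection{Upper bound with the null energy condition}

The energy condition limits how fast $\eta$ can rise. We compare with pure AdS, where $H=\xi^{-\nu}$ in a radial coordinate $\xi$, at unit mass. There $\psi=\xi^{(\nu+1)/2}J_{(\nu+1)/2}(\xi)$, and the angle is given by
\begin{equation}
\tan\eta_0(\xi)=\frac{J_{(\nu+1)/2}(\xi)}{J_{(\nu-1)/2}(\xi)}=\sum_{n\ge1}\frac{2\xi}{j_n^2-\xi^2}\,,
\end{equation}
where $j_n$ are the positive zeros of $J_{(\nu-1)/2}$. The sum shows that $\eta_0$ rises from $0$ to $\pi/2$ on $0<\xi<j_1$, with a positive derivative. By (\ref{Prufer}), this derivative is $1-\nu\sigma/\xi$.

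Returning to the given background, define $\xi(Z)$ by $\eta=\eta_0(\xi)$, and put $\zeta=\nu m/\Lambda$. Equation (\ref{Prufer}) and the hypothesis in (\ref{upperNEC}) become
\begin{equation}\label{xizeta}
\xi'=m\,\frac{1-\nu\sigma/\zeta}{1-\nu\sigma/\xi}\,,\qquad\qquad\zeta'\le m\,.
\end{equation}
Wherever $\zeta>\xi$, we have $\xi'>m\ge\zeta'$. So if $\zeta-\xi$ were positive at some point, it would be larger still at all smaller $Z$. Then $\Lambda$ would be bounded near the boundary, contradicting $H\to\infty$. Thus $\zeta\le\xi$ everywhere, and
\begin{equation}
\frac{d\xi}{d\tau}=\frac\xi\nu\,\frac{\zeta-\nu\sigma}{\xi-\nu\sigma}\le\frac\xi\nu\,.
\end{equation}
Let $\xi_*$ be the value of $\xi$ at $\tau=0$, and put $\bar\xi=\min(\xi_*e^{\tau/\nu},j_1)$. Then $\xi\ge\bar\xi$ for $\tau<0$ and $\xi\le\bar\xi$ for $\tau>0$. By (\ref{Wmono}), replacing $\eta$ by $\eta_0(\bar\xi)$ cannot decrease (\ref{W}). Undoing the integration by parts, we obtain
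\begin{equation}
m\Phi(p)\le2\int_0^{j_1}k\big((\xi_*/\xi)^\nu\big)\,d\xi
=j_1\times\begin{cases}2t\,[1-\ln(2t)]\,,&\nu=1\,,\\ 3\omega t-t^3\,,&\nu=3\,.\end{cases}
\end{equation}
Here $t=\xi_*/j_1\in(0,1)$ and
\begin{equation}\label{omega}
\omega=\int_0^1\frac{y^3\,dy}{\sqrt{1-y^6}}=\frac{\sqrt\pi\,\Gamma(2/3)}{\Gamma(1/6)}=0.43118\ldots
\end{equation}
The maxima lie at $t=1/2$ and $t=\sqrt\omega$, and equal $j_{0,1}=C_1$ and $2j_{1,1}\omega^{3/2}=C_3$. This proves (\ref{upperNEC}).

\subsubsection{Optimality of the constants}

None of the constants $\pi/2$, $C_1$ and $C_3$ can be improved under the corresponding hypothesis on $\Lambda$.

For the first, take $H=\sinh^{-3}Z$. This interpolates between AdS$_5$ and a linear dilaton geometry, and obeys $(1/\Lambda)'\le1/3$. Integrating (\ref{Abel}) against $du/u$ gives $\int K\,d\tau=\pi/2$. Since $\Lambda>3$, we find $\Phi=2\int K\,d\tau/\Lambda\le\pi/3$. Trial functions equal to $e^{3Z/2}$ times a wide, distant bump give $m\le3/2$. Hence (\ref{lower}) is an equality.

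For the other two, take $H=Z^{-\nu}e^{-Z^n}$. This obeys the hypothesis, because $H^{-1/\nu}$ is convex, and it approaches a hard wall at $Z=1$ as $n\to\infty$. Fatou's lemma gives $\liminf\lc\ge C_\nu/j_1$. It remains to show that $\liminf m\ge j_1$.

Choose $M$ and $\delta>0$ with $0<M(1+\delta)<j_1$, and solve (\ref{SL}) and (\ref{Prufer}) with $M$ in place of $m$. Since $\Lambda\ge\nu/Z$, we have $\eta\le\eta_0(MZ)$ up to $Z=1+\delta$. Beyond that point $\Lambda\ge n$, so for large $n$ the angle cannot rise above $\eta_0(M+M\delta)$. Thus $\psi$ and $\psi'$ stay positive. For any trial function $\chi$, integrating the identity
\begin{equation}\label{Picone}
H\chi'^2-M^2H\chi^2=\big(H\chi^2\psi'/\psi\big)'+H\big(\chi'-\chi\psi'/\psi\big)^2
\end{equation}
then gives a nonnegative result, so $m\ge M$. Hence $m\lc\to C_\nu$.

\subsection{Dependence on the magnetic field}

We now turn to the family (\ref{model})--(\ref{class}). Here $1/\Lambda\le z/[3+2(3a-B^2)z^2]$, which is bounded and vanishes at both ends. Therefore $\Phi=2\int K\,d\tau/\Lambda$ tends to zero as $p\to0$ and as $p\to\infty$, locally uniformly in $B$. The supremum in (\ref{lcrit}) is thus finite and attained.

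The function $\Phi$ is continuously differentiable in $p$ and $B^2$, since $k'$ has only an inverse square root singularity and $\lambda\ne0$. Writing $u=H/p$, at any maximiser we have
\begin{align}
0&=\int uk'(u)\,w\,dz\,,\label{stat}\\
\frac{\partial\Phi}{\partial B^2}&=\int z^2\Big[2uk'(u)-\frac{e^{-B^2z^2}\sin^2\theta}{w^2}\,k(u)\Big]w\,dz\,.\label{dB}
\end{align}
By Danskin's theorem \cite{Danskin}, $\lc$ is continuous in $B^2$, and its right derivative is the largest value of (\ref{dB}) over the maximisers. It is therefore enough to fix the sign of (\ref{dB}) whenever (\ref{stat}) holds.

\subsubsection{Parallel strip}

The function $uk'(u)$ is negative for $z<z_*$ and positive for $z>z_*$. Using (\ref{stat}),
\begin{equation}
\frac{\partial\Phi}{\partial B^2}=2\int(z^2-z_*^2)\,uk'(u)\,dz>0\,.
\end{equation}
Hence $\lc^\parallel$ strictly increases with $B$.

For $A=-az^2$, we have $H=z^{-3}e^{-(3a-B^2)z^2}$, and $B$ can be removed from (\ref{lcrit}) by rescaling $z$. Also, $\psi=z^4$ is a normalisable solution of (\ref{SL}), and it is the ground state by (\ref{Picone}). Denoting the zero-field critical length by $\ell_0$, we obtain
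\begin{equation}\label{exact}
\lc^\parallel=\frac{\ell_0}{\sqrt{1-B^2/(3a)}}\,,\qquad\qquad m^2=8(3a-B^2)\,.
\end{equation}
The product $m\lc^\parallel$ is independent of $B$. The growth of $\lc^\parallel$ seen in \cite{JJM} thus exactly tracks the lowering of the glueball mass.

\subsubsection{Perpendicular strip}

In this case the two terms of (\ref{dB}) compete. We measure $z$ in units of $z_*$, write $v=z^2$, and normalise $w$ to one at the turning point. Then
\begin{equation}
s\equiv\frac1u=z^3e^{Y(v)}\,,\qquad w=e^{\beta(1-v)}\,,\qquad\beta=\tfrac12B^2z_*^2\,,
\end{equation}
where $Y$ is convex and increasing by (\ref{class}), and $Y(1)=0$. In particular, $s\le z^3$ and $w\ge1$ for $z<1$. For $s<1$, define
\begin{equation}\label{series}
r(s)=k(1/s)=\frac{1-\sqrt{1-s^2}}s=\sum_{n\ \mathrm{odd}}\frac{b_n}n\,s^n\,,\qquad
q(s)=s\,r'(s)=\sum_{n\ \mathrm{odd}}b_ns^n\,,
\end{equation}
where all $b_n$ are positive. We split the integrals at the turning point:
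\begin{align}
T_0&=\int_1^\infty\frac ws\,dz\,,& T_2&=\int_1^\infty z^2\,\frac ws\,dz\,,\nonumber\\
G_0&=\int_0^1q\,w\,dz\,,& G_2&=\int_0^1z^2(2q+r)\,w\,dz\,.
\end{align}
Equation (\ref{stat}) says $T_0=G_0$, and (\ref{dB}) is a positive multiple of $T_2-G_2$. We must show that $T_2<G_2$.

\paragraph{The infrared integrals.}
We have $T_0=\frac12\int_1^\infty v^{-2}e^{-X}dv$, where $X=Y+\beta(v-1)$ is convex and $X(1)=0$. In terms of $E_n(c)=\int_1^\infty v^{-n}e^{-cv}dv$, define $c>0$ by
\begin{equation}
T_0=\tfrac12e^cE_2(c)\,.
\end{equation}
The right side decreases from $1/2$ to $0$, so $c$ is unique. Since $X\ge X'(1)(v-1)$,
\begin{equation}\label{cbound}
c\ge Y'(1)+\beta\,.
\end{equation}
The convex function $X-c(v-1)$ vanishes at $v=1$, and by the definition of $c$ it either vanishes identically or changes sign. It is therefore nonpositive up to some $v_0$ and nonnegative afterwards, which gives
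\[
\int_1^\infty(v-v_0)\,v^{-2}\big[e^{-X}-e^{-c(v-1)}\big]dv\le0\,.
\]
The term proportional to $v_0$ integrates to zero, so
\begin{equation}\label{T2}
T_2\le\tfrac12e^cE_1(c)=R(c)\,T_0\,,\qquad R=E_1/E_2\,.
\end{equation}
The ratio $R$ is the mean of $v$ in the weight $v^{-2}e^{-cv}$. It thus decreases with $c$, and it is less than the mean $1+1/c$ in the weight $e^{-cv}$. We now consider three ranges of $c$.

\paragraph{The range $c\ge1$.}
Combining $R<1+1/c$ with $E_2=e^{-c}-cE_1$ gives $e^cE_1<(c+1)/[c(c+2)]$. Hence
\begin{equation}
(3+2c)\,T_2<1+\frac{c+3}{2c(c+2)}\le\frac53\,.
\end{equation}
For $z<1$, convexity of $Y$ and (\ref{cbound}) give $ds/s\le(3+2c)\,dz/z$. With $s\le z^3$, this implies $(3+2c)z^2dz\ge ds$. Therefore
\begin{equation}
(3+2c)\,G_2\ge\int_0^1(2q+r)\,ds=1+\ln2>\frac53\,,
\end{equation}
and $T_2<G_2$.

\paragraph{The range $c\le1/3$.}
This range cannot occur. Here $\beta\le1/3$, so $w\le1+\frac25(1-z^2)$ for $z<1$. We also have $q(s)\le q(z^3)$, together with
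\[
\int_0^1q(z^3)\,dz=\frac{1-\omega}2\,,\qquad\int_0^1z^2q(z^3)\,dz=\frac{\ln2}3\,.
\]
It follows that
\begin{equation}
G_0\le\tfrac7{10}(1-\omega)-\tfrac2{15}\ln2<0.306\,.
\end{equation}
On the other hand, $T_0\ge\frac12e^{1/3}E_2(1/3)>0.307$ by Table~\ref{tab}. This contradicts $T_0=G_0$.

\paragraph{The range $1/3\le c\le1$.}
We compare $G_2$ and $G_0$ term by term in (\ref{series}). The ratio of their $n$th terms is $(2+1/n)$ times the mean of $v$ on $(0,1)$ in the weight
\[
v^{\mu-1}e^{-\beta v}e^{nY(v)}\,,\qquad\mu=\tfrac12(3n+1)\,.
\]
Dropping the increasing factor $e^{nY}$ can only lower this mean. For the remaining weight, integrating the derivative of $v^\mu(1-v)e^{-\beta v}$ gives
\[
(\mu+1)\langle v\rangle=\mu-\beta\langle v(1-v)\rangle\ge\mu-\beta/4\,.
\]
The ratio of the $n$th terms is therefore at least
\[
2-\frac{n-1}{3n(n+1)}-\frac{(2n+1)\beta}{6n(n+1)}\,.
\]
This expression increases with $n$ for $n\ge3$, so its minimum is at $n=1$ or $n=3$. Since $\beta\le c$,
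\begin{equation}
\frac{G_2}{G_0}\ge L(c)\equiv\min\Big(2-\frac c4\,,\ \frac{35}{18}-\frac{7c}{72}\Big)\,.
\end{equation}
Both $R$ and $L$ are decreasing, and Table~\ref{tab} shows that $R(1/3)<L(2/5)$, $R(2/5)<L(1/2)$ and $R(1/2)<L(1)$. Hence $R<L$ throughout the range, and $T_2\le R\,T_0<L\,G_0\le G_2$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
$c$&$1/3$&$2/5$&$1/2$&$1$\\\hline
$e^cE_1(c)$&1.1568&1.0478&0.9229&\\
$e^cE_2(c)$&0.6144&0.5809&0.5385&\\
$R(c)$&$<1.89$&$<1.81$&$<1.72$&\\
$L(c)$&&$19/10$&$15/8$&$7/4$
\end{tabular}
\caption{The exponential integrals, rounded to four decimals, follow from the alternating series $E_1(c)=-\gamma_E-\ln c-\sum_{n\ge1}(-c)^n/(n\,n!)$, where $\gamma_E$ is Euler's constant.}
\label{tab}
\end{table}

This exhausts the cases. We conclude that $\lc^\perp$ strictly decreases with $B$ on $0\le B^2<3a$, for every warp factor in the class (\ref{class}).

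\subsubsection{Oblique strip}

By (\ref{gammapos}), for $B\ne0$ the function $w$ strictly decreases with $\theta$ at every depth, whereas $k(H/p)$ is positive and independent of $\theta$. Equation (\ref{lcrit}) then shows that $\lc(\theta)$ is nonincreasing in every horizonless background of Sec.~\ref{sec2}. In particular,
\begin{equation}\label{order}
\lc^\perp\le\lc(\theta)\le\lc^\parallel\le\frac{j_{0,1}}{m}\,,
\end{equation}
where $m$ is the glueball gap. The decrease is strict when the supremum is attained, as it is in the class (\ref{class}). In that class $\lc^\perp<\ell_0<\lc^\parallel$, so for each $B\ne0$ there is exactly one angle at which $\lc=\ell_0$.

More can be said for $A=-az^2$. At $B=0$, let $\langle\cdot\rangle$ denote the average in the weight $k(H/p)\,dz$ at a maximiser, and put $D=3+6az^2$. Since $uk'=-(z/D)\,\partial_zk$, integrating (\ref{stat}) by parts gives
\begin{equation}
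0=\Big\langle\partial_z\frac zD\Big\rangle=6\langle D^{-2}\rangle-\langle D^{-1}\rangle\,.
\end{equation}
As $\langle D^{-2}\rangle>\langle D^{-1}\rangle^2$, we get $\langle D^{-1}\rangle<1/6$. Hence $\langle D\rangle>6$, that is, $\langle z^2\rangle>1/(2a)$. By the rescaling that led to (\ref{exact}), the first term of (\ref{dB}) equals $\ell_0/(6a)$. For $\theta\ne0$ we therefore have
\begin{equation}
\frac{\partial\Phi}{\partial B^2}\bigg|_{B=0}
=\frac{\ell_0}{6a}-\frac{\ell_0}2\langle z^2\rangle\sin^2\theta
<\frac{\ell_0}{6a}\Big(1-\frac32\sin^2\theta\Big)\,.
\end{equation}
A weak field thus lowers $\lc$ whenever $\sin^2\theta\ge2/3$.

On the other hand, $w>\cos\theta$ implies $\lc(\theta)>\lc^\parallel\cos\theta$. By (\ref{exact}), we then have $\lc(\theta)>\ell_0$ as soon as $B^2\ge3a\sin^2\theta$. Both regimes lie within the admissible range $B^2\le\sqrt6\,a$ if
\begin{equation}
2/3\le\sin^2\theta\le\sqrt{2/3}\,.
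\end{equation}
This window contains all angles from $54.8^\circ$ to $64.6^\circ$. For these orientations the critical length is not monotonic in the field, a behavior that neither principal orientation displays.

\section{Deconfining phase}\label{sec5}

In a black hole background the minimum in (\ref{Legendre}) is always interior, so the surface of a single strip is always connected. The mutual information nevertheless has a finite range. For two strips of length $\ell$ at a distance $x$, it is given per unit transverse area by
\begin{equation}
4G_{(5)}I=\big[2\Ar(\ell)-\Ar(2\ell+x)-\Ar(x)\big]_+\,.
\end{equation}
Let $H_h=H(z_h)$. As $\ell\to\infty$, the minimiser in (\ref{Legendre}) tends to $H_h$, and $\Ar(\ell)-\Ar_0-H_h\ell\to-\mathcal F(H_h)$. Applying (\ref{Legendre}) to $\Ar(x)$ as well, we find
\begin{equation}
4G_{(5)}I\ \longrightarrow\ \Big[\max_{p\ge H_h}\big\{\mathcal F(p)-\mathcal F(H_h)-(p+H_h)x\big\}\Big]_+\,.
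\end{equation}
This limit is positive precisely when $x<x_{crit}$, where
\begin{equation}\label{xcrit}
x_{crit}(\theta)=\max_{p>H_h}\ \frac2{p+H_h}\int_0^{z_h}\Big[\sqrt{H^2-H_h^2}-\sqrt{(H^2-p^2)_+}\Big]w\,dz\,.
\end{equation}
The maximum is attained, since the expression is positive and vanishes at both ends of the range of $p$. Setting $H_h=0$ reproduces the form of (\ref{lcrit}).

The bracket in (\ref{xcrit}) is positive and independent of $\theta$. By (\ref{gammapos}), $x_{crit}$ therefore strictly decreases with $\theta$ for $B\ne0$. The anisotropy of the deconfined phase, which was found to be mild in \cite{JJM}, thus never vanishes in this quantity. It has the same sign as in the confining phase, for any temperature and any choice of $f>0$ and $V$.

\section{Discussion and conclusion}\label{sec6}

We have shown that the connected/disconnected transition is equivalent to a gap in the tensor spectrum. For the backgrounds considered here, this proves a quantitative version of the suggestion of \cite{JS}. At zero field, $m\lc$ lies between $\pi/2$ and $2.170$, so either quantity determines the other to about $\pm16\%$. We have also proved the field dependence observed in \cite{JJM}, extended it to a class of warp factors, and determined how it changes with orientation.

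Published numbers agree with these bounds. For $A=-az^2$ with $a=0.15\ \mathrm{GeV}^2$, Eqs.~(\ref{main}) and (\ref{exact}) give $0.16\ \mathrm{fm}<\ell_0<0.23\ \mathrm{fm}$, while \cite{JJM} reports about $0.2$ fm. The proofs in Sec.~\ref{gap} use only the function $H(Z)$, so they also apply to top-down backgrounds that reduce to (\ref{area}) and (\ref{SL}). For D4-branes on a circle of radius $R_4$, the values $\lc\simeq1.288R_4$ \cite{KKM} and $m\simeq1.567/R_4$ \cite{BMT} give $m\lc\simeq2.02$.

The bounds also constrain model building. A tensor glueball at $2.4$ GeV \cite{MP} requires $\lc$ to lie between about $0.13$ and $0.18$ fm. No choice of dilaton potential can then reproduce the value of about $0.5$ fm suggested by the lattice study \cite{BP}. That study concerns a R\'enyi entropy in the $SU(2)$ theory, so this is not a contradiction, but the mismatch cannot be removed by tuning the model.

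Our results have some limitations. The gap $m$ refers to the tensor channel, and lighter states may exist in other channels. For $B\ne0$ and $\theta\ne0$, we have not identified the scale (\ref{Rayleigh}) with a particle mass. Finally, while (\ref{main}) and (\ref{order}) are model independent, the monotonicity in $B$ uses the ansatz (\ref{model}) with a field-independent warp factor. It would be interesting to settle that question for fixed functions $V(\phi)$ and $f(\phi)$, and to see how higher derivative corrections shift the window (\ref{main}).

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~M.~Maldacena, ``The large N limit of superconformal field theories and supergravity,'' hep-th/9711200.
\bibitem{RT} S.~Ryu and T.~Takayanagi, ``Holographic derivation of entanglement entropy from AdS/CFT,'' hep-th/0603001.
\bibitem{NT} T.~Nishioka and T.~Takayanagi, ``AdS bubbles, entropy and closed string tachyons,'' hep-th/0611035.
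\bibitem{KKM} I.~R.~Klebanov, D.~Kutasov and A.~Murugan, ``Entanglement as a probe of confinement,'' arXiv:0709.2140.
\bibitem{BenAmi} O.~Ben-Ami, D.~Carmi and J.~Sonnenschein, ``Holographic entanglement entropy of multiple strips,'' arXiv:1409.6305.
\bibitem{JM} P.~Jain and S.~Mahapatra, ``Mixed state entanglement measures as probe for confinement,'' arXiv:2010.07702.
\bibitem{Headrick} M.~Headrick, ``Lectures on entanglement entropy in field theory and holography,'' arXiv:1907.08126.
\bibitem{Kol} U.~Kol, C.~Nunez, D.~Schofield, J.~Sonnenschein and M.~Warschawski, ``Confinement, phase transitions and non-locality in the entanglement entropy,'' arXiv:1403.2721.
\bibitem{LM} H.~Liu and M.~Mezei, ``Probing renormalization group flows using entanglement entropy,'' arXiv:1309.6935.
\bibitem{PP} A.~Parnachev and N.~Poovuttikul, ``Topological entanglement entropy, ground state degeneracy and holography,'' arXiv:1504.08244.
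\bibitem{JS} N.~Jokela and J.~G.~Subils, ``Is entanglement a probe of confinement?,'' arXiv:2010.09392.
\bibitem{DeLuca} G.~B.~De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello, ``Cheeger bounds on spin-two fields,'' arXiv:2109.11560.
\bibitem{DM} D.~Dudal and S.~Mahapatra, ``Confining gauge theories and holographic entanglement entropy with a magnetic field,'' arXiv:1612.06248.
\bibitem{JJM} P.~Jain, S.~S.~Jena and S.~Mahapatra, ``Holographic confining/deconfining gauge theories and entanglement measures with a magnetic field,'' Phys.\ Rev.\ D {\bf 107} (2023) 086016, arXiv:2209.15355.
\bibitem{Bohra} H.~Bohra, D.~Dudal, A.~Hajilou and S.~Mahapatra, ``Anisotropic string tensions and inversely magnetic catalyzed deconfinement from a dynamical AdS/QCD model,'' arXiv:1907.01852.
\bibitem{Sun} M.-M.~Sun, M.-L.~Tian and Z.-R.~Zhu, ``Holographic entanglement entropy under external magnetic field from the EMD model,'' arXiv:2605.17438.
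\bibitem{LNW} P.~Liu, C.~Niu and J.-P.~Wu, ``The effect of anisotropy on holographic entanglement entropy and mutual information,'' arXiv:1905.06808.
\bibitem{APS} I.~Ya.~Aref'eva, A.~Patrushev and P.~Slepov, ``Holographic entanglement entropy in anisotropic background with confinement-deconfinement phase transition,'' arXiv:2003.05847.
\bibitem{Chen} X.~Chen, X.~Ji, W.-P.~Li and Y.-W.~Sun, ``Detecting topological transitions and anisotropy through multipartite entanglement in holographic Weyl semimetals,'' arXiv:2606.05757.
\bibitem{CMS} P.~Chaturvedi, V.~Malvimat and G.~Sengupta, ``Holographic quantum entanglement negativity,'' arXiv:1609.06609.
\bibitem{Muck} B.~Muckenhoupt, ``Hardy's inequality with weights,'' Studia Math.\ {\bf 44} (1972) 31.
\bibitem{Bilson} S.~Bilson, ``Extracting spacetimes using the AdS/CFT conjecture: Part II,'' arXiv:1012.1812.
\bibitem{Danskin} J.~M.~Danskin, ``The theory of max-min, with applications,'' SIAM J.\ Appl.\ Math.\ {\bf 14} (1966) 641.
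\bibitem{BMT} R.~C.~Brower, S.~D.~Mathur and C.-I~Tan, ``Glueball spectrum for QCD from AdS supergravity duality,'' hep-th/0003115.
\bibitem{MP} C.~J.~Morningstar and M.~Peardon, ``The glueball spectrum from an anisotropic lattice study,'' hep-lat/9901004.
\bibitem{BP} P.~V.~Buividovich and M.~I.~Polikarpov, ``Numerical study of entanglement entropy in SU(2) lattice gauge theory,'' arXiv:0802.4247.
\end{thebibliography}

\end{document}
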